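\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Com}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\title{Combinatorial rigidity of exponential maps of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Yoccoz's rigidity theorem for persistently recurrent exponential maps of bounded type with bounded address, including maps with Fibonacci combinatorics. The proof rests on a priori bounds for puzzles whose pieces are unbounded and whose return maps have infinite degree.
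\end{abstract}

\maketitle

\section{Main result and outline}

\subsection{Introduction and main result}

We write the exponential map $\lambda e^z$ as $f_\kappa(z):=e^{z+\kappa}$. Its only singular value is $0$, and $\kappa$ is called \emph{escaping} if $f_\kappa^n(0)\to\infty$. The points which tend to infinity are organized in \emph{dynamic rays} $g_s$, labelled by integer sequences $s$, their \emph{addresses} \cite{SZ}. The parameters for which $0$ lies on $g_s$ form the \emph{parameter ray} $G_s$.

Peter \cite{Pe} carried his estimates of Hausdorff measure from one parameter to another by means of Rempe's quasiconformal maps \cite{Re2}, which are conjugacies near infinity only. The corresponding global question is the central problem about this family: is a non-escaping map with only repelling cycles determined by its combinatorics? Rempe and Schleicher \cite{RS} conjecture that it is. Their conjecture, the \emph{triviality of fibers}, corresponds to local connectivity of the Mandelbrot set. Benini \cite{Be2} proved rigidity when the singular value is combinatorially non-recurrent. We treat the opposite extreme, in which it returns at every scale.

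Fix a finite shift-invariant set of periodic addresses. Let $\Gamma$ be the closure of the union of the rays with these addresses. Let $\Omega_n$ be the set of all $\kappa$ such that these rays land at repelling points and $f_\kappa^j(0)\notin\Gamma$ for $0\le j\le n$. The component $\mathcal P_n(\kappa)$ of $\Omega_n$ containing $\kappa$ is its \emph{parapuzzle piece}. The components of the complement of $\Gamma_n:=f_\kappa^{-n}(\Gamma)$ are the \emph{pieces} of depth $n$, and $V(n)$ is the one containing $0$. If $\kappa\in\bigcap_n\Omega_n$, then Yoccoz's function is
$$\tau(n):=\max\{m<n\mid f_\kappa^{n-m}(0)\in V(m)\}.$$
The map is non-renormalizable with respect to $\Gamma$ if $n-\tau(n)\to\infty$, and persistently recurrent if also $\tau(n)\to\infty$.

\begin{defi}
A parameter $\kappa\in\bigcap_n\Omega_n$ has \emph{bounded type} if there are $c>0$ and $n_0$ with
$$cn\le\tau(n)\le(1-c)n\quad\text{for all }n\ge n_0.$$
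It has \emph{bounded address} if there is a bounded sequence $s$ such that every $V(n)$ contains a tail of $g_s$.
\end{defi}

\begin{theo}\label{main}
Let $\kappa$ be a non-escaping parameter of bounded type with bounded address. Then every other parameter in $\bigcap_n\mathcal P_n(\kappa)$ lies on a parameter ray. In particular, $\kappa$ is the only non-escaping parameter in this intersection.
\end{theo}

No assumption is made on the geometry or growth of the singular orbit. In section 5 we deduce triviality of fibers for uncountably many explicit addresses, among them one with Fibonacci combinatorics. We do not settle all non-renormalizable parameters: both bounds on $\tau$ and the bound on the address are used in the proof.

For quadratic polynomials, rigidity in the non-renormalizable case is due to Yoccoz, see \cite{Hu}. In higher degree his argument breaks down for maps of Fibonacci type, whose moduli do not grow. Such maps were studied by Smania \cite{Sm}, and the unicritical case was settled by Kahn and Lyubich \cite{KL} and by Avila, Kahn, Lyubich and Shen \cite{AKLS}. Drach and Dudko \cite{DD} recently obtained results of this kind for entire maps with bounded postcritical set and no asymptotic values. These methods do not apply here. The postsingular set is unbounded, the return maps have infinite degree, and all pieces reach infinity, so that nested pieces are not separated by annuli.

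We use hyperbolic area instead of moduli. A puncture adds area $2\pi$, whatever the degree of the covering. Ye \cite{Ye} introduced this fact into the study of wandering domains, and Drach \cite{Dr} used hyperbolic area to prove the Covering Lemma of Kahn and Lyubich. The gain from disjoint copies of a piece goes back to \cite{KL}, and section 4 adapts the construction in \cite{AKLS} of quasiconformal maps which are conformal on a large disc. The main new task is to bound the spiralling of the pieces around $0$, which in finite degree needs no attention. Spiralling and hyperbolic distances will be estimated in terms of each other.

\subsection{Outline of the paper}
Section 2 collects notation, known results and the combinatorics of bounded type. In section 3 we prove the a priori bounds. In section 4 we show that any two non-escaping maps in $\bigcap_n\mathcal P_n(\kappa)$ are quasiconformally conjugate. Section 5 contains the proof of Theorem \ref{main} and the examples.

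\section{Notations and preliminaries}

\subsection{Notations}

Let $\kappa$ be as in Theorem \ref{main}. Put $f:=f_\kappa$ and $z_j:=f^j(0)$, and let $P$ be the closure of $\{z_j\}$. We may assume that $n_0\ge2$ and $c\le1/n_0$. The letter $C$ denotes positive constants which depend only on the maps under consideration and on $\Gamma$. We write $\D$ for the unit disc and $\Ha$ for the right half plane. Hyperbolic density, distance and area in a domain $U$, with curvature $-1$, are denoted by $\rho_U$, $d_U$ and $\area_U$, and $d_n:=d_{V(n)}$.

Let $V_j(n)$ be the piece of depth $n$ containing $z_j$. Pieces are simply connected, and any two are nested or disjoint. The piece $T(n):=f^{-1}(V(n))$ is a universal cover of $V(n)\setminus\{0\}$. Every other piece of depth $n+1$ is mapped conformally onto a piece of depth $n$. We say that $V_j(n)$ has a \emph{pass} at time $t\in[1,n]$, of depth $n-t$, if $z_{j+t}\in V(n-t)$. For $j\ge1$ let
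$$h(j):=\sup\{n\mid z_j\in V(n)\},\qquad e(j):=j+h(j),$$
with $h(j):=-1$ if $z_j\notin V(0)$.

Let $\psi_n:V(n)\to\D$ be conformal with $\psi_n(0)=0$ and $\psi_n'(0)=1/r_n>0$. Let $\zeta_n:T(n)\to\Ha$ be a conformal map with $e^{-\zeta_n}=\psi_n\circ f$. Then
\begin{equation}\label{depth}
\Re\zeta_n(x)\ge2\exp(-d_n(0,f(x))).
\end{equation}
Suppose that $f(x)$ and $f(y)$ have $d_n$-distance at most $\ell$ from $0$, and that $R\ge2$ bounds $\Re\zeta_n(x)$, $\Re\zeta_n(y)$ and $|\Im\zeta_n(x)-\Im\zeta_n(y)|$. Joining both points horizontally to the line $\Re\zeta=R$ gives
\begin{equation}\label{split}
d_{T(n)}(x,y)\le2\ell+2\log R+1.
\end{equation}
For $m\ge n$, the size and the spiralling of $V(m)$ in $V(n)$ are measured by
$$a(n,m):=\log\frac{r_n}{r_m},\qquad\theta(n,m):=\sup_{V(m)}\Big|\arg\frac{\psi_m}{\psi_n}\Big|,$$
where the argument vanishes at $0$. The first quantity is additive and the second subadditive.

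\subsection{Basic results}

Rays of bounded address satisfy $f_\kappa(g_s(t))=g_{\sigma s}(e^t-1)$, where $\sigma$ is the shift. As $t\to\infty$, we have $g_s(t)=t-\kappa+2\pi is_1+o(1)$ and $g_s'(t)\to1$ \cite{SZ,FS}. A \emph{stable component} is a component of the set where the functions $\kappa\mapsto f_\kappa^n(0)$ form a normal family. We use the following known facts.

\begin{lemm}\label{known}
\begin{enumerate}
\item The set $\Omega_n$ is open. Locally in $\Omega_n$, the set $\Gamma_n$ moves holomorphically, the motion preserving addresses and the parameter $t$. If $\kappa$ is not on a parameter ray, $f_\kappa$ has no parabolic cycle and $0$ is not preperiodic, then $\kappa\in\Omega_n$ for all $n$ \cite{Re1,Be2}.
\item If $\kappa$ is escaping but not on a parameter ray, then $0$ is the landing point of a ray with unbounded address \cite{SZ,FRS}.
\item No curve in a stable component lands at a point of a parameter ray.
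\item Exponential maps have no wandering or Baker domains. Their escaping sets lie in the Julia set and have zero area. Maps in the same stable component are quasiconformally conjugate on their Julia sets \cite{EL}.
\end{enumerate}
\end{lemm}
Part (c) is the lemma on accumulation on parameter rays in \cite[Section 3]{RS}, applied to the curve. The next lemma is a standard consequence of Koebe's theorems.

\begin{lemm}\label{koebe}
\begin{enumerate}
\item If $W\subset U$ are simply connected, then $\log(\rho_U/\rho_W)$ is Lipschitz with respect to $d_W$, with an absolute constant.
\item If $\iota$ is univalent in $\D$ and $\iota(0)=0$, then $\big|\log\frac{\iota(w)}{w\iota'(0)}\big|\le Cd_\D(0,w)$.
\end{enumerate}
\end{lemm}

The \emph{rotation} $\rot\beta$ of a piecewise smooth curve is the total variation of $\arg\beta'$, corners included.

\begin{lemm}\label{radon}
\begin{enumerate}
\item If $p$ is not on $\beta$, or is an endpoint, then the variation of $\arg(\beta-p)$ is at most $\rot\beta+\pi$.
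\item The image of $\beta$ under a logarithm or a M\"obius map has rotation at most $3\rot\beta+2\pi$.
\item Let $\beta$ be a simple curve from $0$ to $\partial\D$ in $\D$, or from $0$ to $\infty$ in $\Com$. If $\arg w$ oscillates by at most $\theta$ on $\beta$, then it oscillates by at most $\theta+2\pi$ on the complement of $\beta$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (a) is Radon's inequality \cite{Ra}, and (b) follows from it by the chain rule. For (c), every point of the complement lies on a circular arc about $0$ with both ends on $\beta$, and the argument is monotone on this arc.
\end{proof}

\begin{lemm}\label{gb}
If $f^t$ is injective on $E\subset V_j(n)$, where $t\le n$, and $V_j(n)$ has $q$ passes up to time $t$, then
$$\area_{V_j(n)}(E)\le\area_{V_{j+t}(n-t)}(f^t(E))+2\pi q.$$
\end{lemm}
\begin{proof}
Coverings are local isometries, and
$$\int_\D(\rho_{\D\setminus\{0\}}^2-\rho_\D^2)=2\pi\int_0^\infty(x^{-2}-\sinh^{-2}x)\,dx=2\pi.\qedhere$$
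\end{proof}

\subsection{Combinatorics}

\begin{lemm}\label{comb}
\begin{enumerate}
\item $h(j)\le j/c$. In particular, the $z_j$ are distinct.
\item If $i<j$ and $z_i,z_j\in V(n)$, then $j-i\ge cn$.
\item For $n\ge m\ge n_0$, the piece $V_j(n)$ has a pass of depth at least $cn$, and at most $C\log(2n/m)$ passes of depth at least $m$.
\item For $n\ge n_0$ and every $j$, there is $t\in(j,j+2n/c]$ with $z_t\in V(n)$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $z_j\in V(n)$, then $\tau(n+j)\ge n$. This gives the bound in (a), and the orbit is infinite because $h$ is unbounded. In (b), if $j-i\le n$, then $z_{j-i}\in V(n-j+i)$, so $\tau(n)\ge n-j+i$. The numbers $m<N$ with $z_{N-m}\in V(m)$ are exactly $\tau(N),\tau^2(N),\dots$. So the depths of the passes of $V_j(n)$ are those $\tau^i(j+n)$ which are less than $n$, and (c) follows. Part (d) is (c) for $V_j(\lceil n/c\rceil)$.
\end{proof}

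By (b), for every interval $J$ and $H\ge1$,
\begin{equation}\label{count}
\#\{t\mid H\le h(t)<2H,\ e(t)\in J\}\le\frac{|J|}{cH}+\frac2c,
\end{equation}
and the same holds with $t$ in place of $e(t)$.

\begin{lemm}\label{good}
There are $\eps\in(0,c^3/100]$, $H_0$ and arbitrarily large integers $N$ such that
$$|N-t|\ge\eps h(t)\quad\text{and}\quad|N-e(t)|\ge\eps h(t)\quad\text{whenever }h(t)\ge H_0.$$
\end{lemm}
\begin{proof}
Let $Q$ be a large integer, $\delta:=c/100$ and $\eps\le\delta/(2Q)$. If $Q^i\le h(t)<Q^{i+1}$, call the intervals of radius $\eps h(t)$ about $t$ and $e(t)$ forbidden of level $i$. They have length at most $\delta Q^i$. By \eqref{count}, an interval of length $\delta Q^{i+1}$ meets at most $8\delta Q/c+C\log Q<Q/3$ of them. So one of its $Q$ equal parts meets none. By Lemma \ref{comb} (a), the interval $[\delta Q^i,2\delta Q^i]$ meets no forbidden interval of level at least $i$. Start there and subdivide as long as the length remains at least $1$. The last interval contains a suitable $N$.
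\end{proof}

We fix this $\eps$ and call such $N$ \emph{good}.

\begin{lemm}\label{nest}
There is $m_0$ such that $\overline{V_j(m_0)}\cap\Gamma=\emptyset$ for all $j$. Further, $P\cap\Gamma_n=\emptyset$ for all $n$, and the Julia set of $f$ is $\Com$.
\end{lemm}
\begin{proof}
Call nested pieces $W(n)$ of depth $n$ a periodic nest if, for some $p$, we have $f^p(W(n+p))\subset W(n)$ for all $n$. Then $W(n)$ contains no $z_j$ when $n$ is large. Otherwise, by Lemma \ref{comb} (c), one of the $p$ images of the nest would be $(V(n))$, so that $h(p)=\infty$.

Near every point of $\Gamma$, the sets $\Gamma_n$ and $\Gamma$ coincide. So the pieces whose closures meet $\Gamma$ are those bordering a side of one of its rays, and they form finitely many periodic nests. This proves the first claim and $P\cap\Gamma=\emptyset$, whence $P\cap\Gamma_n=\emptyset$. A periodic Fatou component would lie in a periodic nest. Its closure would meet $P$, so every piece of that nest would contain some $z_j$.
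\end{proof}

\section{The a priori bounds}

Call a pair $(j,n)$ of positive integers \emph{admissible} if $h(j)\ge(1+\eps)n$, and put
$$L(H):=\max\big(\{2\}\cup\{d_n(0,z_j)\mid(j,n)\text{ admissible},\ n\le H,\ j\le n/c\}\big).$$
The aim of this section is to show that $L$ is bounded.

\subsection{Preparations}

We begin with the pieces of depth $0$.

\begin{lemm}\label{top}
There is an integer $k$ with the following properties.
\begin{enumerate}
\item Every $z_j$ can be joined to $\infty$ in $V_j(0)$ by a simple curve of rotation at most $C$.
\item If $z_i,z_j$ lie in the same piece $U$ of depth $0$, then
$$d_U(z_i,z_j)\le C\max_{0\le l\le k}(1+|z_{i+l}|+|z_{j+l}|).$$
\item If $n\ge m_0$ and $f^k$ is injective on $V_j(n)$, then $\area_{V_j(0)}(V_j(n))<\infty$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $p$ be a common period of the rays of $\Gamma$ and $k:=m_0+2p+2$. Choose $R$ large, so that in $\{\Re z\ge R\}$ these rays are almost horizontal graphs. Put $\delta(z):=\dist(z,\Gamma)$. We claim that for $z\in V_j(m_0)$, either $\delta(z)\ge1/C$ or
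\begin{equation}\label{away}
\Re f^i(z)\ge R\quad\text{and}\quad\delta(z)|(f^i)'(z)|\ge1/C\quad\text{for some }i\le m_0+p.
\end{equation}
Let $w\in\Gamma$ be nearest to $z$. By Lemma \ref{nest}, the segment $[w,z]$ contains a point $w'$ of the closed set $\Gamma_{m_0}\setminus\Gamma$. Hence $\Re w$ is large if $\delta(z)$ is small. Suppose that $f^i([w,z])$ has diameter at most $1/2$ for all $i\le m_0+p$. Then the rays through $f^{m_0}(w)$ and $f^{m_0}(w')$ have the same first $p$ entries, so they coincide. Pulling back the arc between these points gives $w'\in\Gamma$, a contradiction. The first $i$ for which the diameter exceeds $1/2$ satisfies \eqref{away}, because $f^i$ has bounded distortion on $[w,z]$ and $f^i(z)=f^i(w)e^u$ with $|u|\le1/2$.

We prove (c). If $f$ is injective on $E$, then the vertical sections of $E$ have measure at most $2\pi$, so $\int_E(1+|z|)^{-2}<\infty$. Consequently, if $f^2$ is injective on $E\subset\{\Re z\ge R\}$, the euclidean area $\int_{f(E)}|w|^{-2}$ of $E$ is finite. Now use $\rho_{V_j(0)}\le2/\delta$. The points satisfying \eqref{away} for a given $i$ contribute at most $C$ times the euclidean area of $f^i(V_j(n))\cap\{\Re z\ge R\}$. The other points with $\Re z\ge R$ are treated in the same way with $i=0$. At the remaining points, $\delta(z)\ge(1+|z|)/C$.

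For (a) and (b) we join $z_j$ to $\infty$ and to one of finitely many base points. By \eqref{away},
$$1/\delta(z_j)\le C\max_{l\le m_0+p}(1+|z_{j+l}|)^k.$$
For $z_j$ in a bounded set we use that $P\cap\Gamma=\emptyset$. If $z_j$ is large and not between two of the graphs, we move it away from $\Gamma$ along a straight line, and both claims are clear. Otherwise it lies in the channel between two consecutive graphs. Let $r<p$ be the first time at which their images have different asymptotes. Then $f^r$ maps an end of the channel conformally onto an end of the region between these images, which is asymptotic to a strip of width at least $2\pi$. From $z_{j+r}$ go vertically to the middle line of the strip, and then to the right for (a), or left to a fixed point for (b). Pull back by $f^r$, using Lemma \ref{radon} (b).
\end{proof}

The following crude bounds will be needed to start an iteration.

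\begin{lemm}\label{crude}
\begin{enumerate}
\item $|\Im z_{j-1}|\le C2^{h(j)}$ and $|z_j|\le e^{Cj}$.
\item For each $n$, the function $\arg(\psi_n(w)/w)$ is bounded on $V(n)$.
\item If $z_j\in V(n)$ and $M\ge2$ bounds $|z_l|$ for $l\in[0,n+k]\cup[j,j+n+k]$, then $d_n(0,z_j)\le C^{n+1}M$.
\end{enumerate}
In particular, $L(n)\le e^{Cn}$.
\end{lemm}
\begin{proof}
(a) Let $m:=h(j)+1$ and $W:=V_{j-1}(m+1)$. Take the curve from $z_{j+m}$ to $\infty$ given by Lemma \ref{top} (a), perturbed so as to avoid $z_0,\dots,z_m$. Lift it by $f^{m+1}$ to a curve $\beta\subset W$ starting at $z_{j-1}$. Along $\beta$ the real part tends to $+\infty$, and by Lemma \ref{radon} the imaginary part varies by at most $C2^m$. The piece $W$ also contains a tail $g$ of $g_{\sigma^{j-1}s}$. Since $W\ne T(m)$, it is disjoint from $W\pm2\pi i$, and this forces $\beta$ to end between $g-2\pi i$ and $g+2\pi i$. As $s$ is bounded, the first estimate follows.

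Let $M_j:=2+\max_{i\le j}|z_i|$. Then $f^j$ maps the disc $D(0,(eM_j)^{-j})$ into $D(z_j,1)$, so $f^{j+1}$ maps it into $D(0,e|z_{j+1}|)$. There is no attracting cycle, and hence $\Re z_j\ge-Cj\log M_j$ (compare \cite{BR}). Let $A$ be large, and suppose that $|z_j|=M_j-2\ge A^j$ for some $j\ge1$. The two estimates give $\Re z_j\ge|z_j|/2$. So the same supposition holds for $j+1$, and $0$ escapes. This contradiction proves (a).

(b) The same lifting gives a simple curve of finite rotation from $0$ to $\infty$ in $V(n)$. On it, $\arg w$ is bounded. So is $\arg\psi_n$, because the image curve lands on $\partial\D$. Apply Lemma \ref{radon} (c) to both.

(c) If $V(n)$ has no pass, this is Lemma \ref{top} (b). Otherwise let $t$ be the time of the first pass and $n':=n-t$. Then $d_n(0,z_j)$ is the distance from $z_{t-1}$ to $z_{j+t-1}$ in $T(n')$. Let $\ell$ be the larger of $d_{n'}(0,z_t)$ and $d_{n'}(0,z_{j+t})$. By Lemma \ref{koebe} (b) and $r_{n'}\le r_0$, inequality \eqref{split} applies with $R=C(M+\ell)$. Induction on $n$ finishes the proof.
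\end{proof}

\subsection{The estimate of area}

\begin{lemm}\label{area}
Let $\eta>0$. If $N$ is large in terms of $\eta$, and the first pass of $V(N)$ occurs after time $n+\eta N$, then $\area_{V(n)}(V(N))\le C(\eta)$.
\end{lemm}
\begin{proof}
Fix an integer $b\ge4/c$. We first show that $A(n):=\area_{V(n)}(V(bn))$ is bounded for large $n$. Let $N:=bn$. The first pass of $V(N)$ occurs at time $t_1:=N-\tau(N)\ge cN\ge4n$. So $A(n)$ is finite for large $n$, by Lemma \ref{gb} with $t=n$ and Lemma \ref{top} (c).

Let $n':=\lfloor c^3n/10\rfloor$. By Lemma \ref{comb} (d) there are times $n<t<t'\le n+4bn'/c$ with $z_t,z_{t'}\in V(bn')$. Note that $t'<t_1$ and $t'-t<c^2N$. The pieces $f^t(V(N))$ and $f^{t'}(V(N))$ have depth at least $cN$, so they lie in $V(bn')$. They are disjoint, for otherwise $z_{t_1-(t'-t)}$ and $z_{t_1}$ would both lie in $V(\tau(N))$, contrary to Lemma \ref{comb} (b). So one of them, say the first, has area at most $A(n')/2$ in $V(n')$. We have $V(N)\subset V(t+n')\subset V(n)$, and $V(t+n')$ has at most $C$ passes up to time $t$. Lemma \ref{gb} gives
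$$A(n)\le\tfrac12A(n')+C,$$
so $A(n)$ is bounded for large $n$.

In the general case put $n':=\lfloor c\eta N/(2b)\rfloor$ and choose $t\in(n,n+\eta N]$ with $z_t\in V(bn')$. The same argument gives $\area_{V(n)}(V(N))\le A(n')+C(\eta)$.
\end{proof}

\subsection{The estimate of spiralling}

The point of the next lemma is that every piece $V(m)$ has one end which is nearly straight in a slightly larger piece, namely the end which comes from the left half plane.

\begin{lemm}\label{shell}
There is $n_1$ such that for $H\ge n\ge n_1$ we can find $m>H$ with
$$a(n,m)+\theta(n,m)\le CL(H)\log(2H/n).$$
\end{lemm}
\begin{proof}
By subadditivity, it suffices to find for each large $n$ some $m=m(n)$ in $[(1+c/4)n,(1+c/2)n]$ with $a(n,m)+\theta(n,m)\le CL(n)$.

For $m$ in this range put $m':=\tau(m)$ and $t:=m-m'$. Then $t\le2n$ and $h(t)\ge cn$, which leaves at most $3/c^2$ values of $t$. If $(t,m')$ is not admissible, then $m\le e(t)<m+2\eps n$. Since $\eps\le c^3/100$, we can choose $m$ such that $(t,m')$ is admissible. As $m'\le n$ and $t\le m'/c$, we have $d_{m'}(0,z_t)\le L(n)$.

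Put $n':=n-t\ge m'/2$. Then $f^{t-1}$ maps $V(m)$ conformally onto $T(m')$, and it maps $V(n)$ into $T(n')$ with at most $C$ passes. Consider the univalent map
$$\chi:=\zeta_{n'}\circ\zeta_{m'}^{-1}:\Ha\to\Ha.$$
It satisfies $e^{-\chi(\zeta)}=\psi_{n'}\circ\psi_{m'}^{-1}(e^{-\zeta})$. By Koebe's theorems, $|\chi''/\chi'|\le C/\Re\zeta$ everywhere, and for $\Re\zeta\ge1$,
\begin{equation}\label{chi}
|\chi''/\chi'|\le Ce^{-\Re\zeta},\qquad|\chi'|\ge1/C,\qquad\Re\chi(\zeta)\le\Re\zeta+a(n',m')+C.
\end{equation}

Let $\beta\subset V(m)$ correspond to the horizontal ray from $\zeta_{m'}(z_{t-1})$ to $+\infty$. It is a geodesic ray from $0$, so $\arg\psi_m$ is constant on it, and it tends to $\partial V(n)$. By \eqref{depth} and the bounds on $\chi''/\chi'$, the curve $\zeta_{n'}(f^{t-1}(\beta))$ has rotation at most $CL(n)$. The map $\zeta_{n'}\circ f^{t-1}\circ\psi_n^{-1}$ is a composition of at most $C$ M\"obius maps and exponentials. By Lemma \ref{radon} (b), the curve $\psi_n(\beta)$ also has rotation at most $CL(n)$. Parts (a) and (c) of that lemma yield $\theta(n,m)\le CL(n)$.

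By the Schwarz lemma, $e^{a(n,m)}$ is at most the value of $\rho_{T(m')}/\rho_{T(n')}$ at $z_{t-1}$. Where $\Re\zeta_{m'}\ge1$, this quotient is at most $C(1+a(n',m'))$ by \eqref{chi}. Thus \eqref{depth} and Lemma \ref{koebe} (a) give
$$a(n,m)\le\log(1+a(n',m'))+CL(n).$$
Let $a^*(n)$ be the maximum of $a(\nu,m(\nu))$ over $n_1\le\nu\le n$. Since $m'\le\min\{n,2n'\}$, we have $a(n',m')\le C(1+a^*(n))$. Hence $a^*(n)\le\log(1+a^*(n))+CL(n)$, and so $a^*(n)\le CL(n)$.
\end{proof}

Let $m\ge n$ and let $\gamma$ be a simple curve from $0$ to $\infty$ in $V(m)$. Its preimages $\gamma_l=\gamma_0+2\pi il$ cut the plane into \emph{strips}. The curve $\zeta_n(\gamma_l)$ ends at a point $iy_l$ of the imaginary axis.

\begin{lemm}\label{strip}
If $z_j\in V(n)\setminus V(m)$ and $z_{j-1}$ lies in a strip bordered by $\gamma_l$, then
$$\Re\zeta_n(z_{j-1})\le a(n,m)+\log4,\qquad|\Im\zeta_n(z_{j-1})-y_l|\le2\theta(n,m)+2\pi.$$
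\end{lemm}
\begin{proof}
The first estimate is Koebe's one-quarter theorem. By Lindel\"of's theorem, $\gamma$ is homotopic in $V(m)$, as a curve from $0$ to $\infty$, to a geodesic ray. Replacing $\gamma$ by this ray changes neither $y_l$ nor the strip of a point outside $T(m)$. On the ray, $\arg\psi_n$ oscillates by at most $2\theta(n,m)$. Now use Lemma \ref{radon} (c).
\end{proof}

\begin{coro}\label{position}
Let $i,j\ge1$ and $h(i),h(j)\le H$.
\begin{enumerate}
\item If $n\ge n_1$ and $z_i,z_j\in V(n)$, then
$$\Re\zeta_n(z_{j-1})+|\Im\zeta_n(z_{i-1})-\Im\zeta_n(z_{j-1})|\le CL(H)\log(2H/n).$$
\item If $H\ge C$, then $-\Re z_{j-1}$ and $|\Im z_{j-1}|$ are at most $CL(H)\log H$.
\end{enumerate}
\end{coro}
\begin{proof}
(a) Take $m$ from Lemma \ref{shell}. The pieces $V_{i-1}(m+1)$ and $V_{j-1}(m+1)$, and their translates, avoid the curves $\gamma_l$. These two pieces contain tails of rays on which $|\Im z|\le C$. So at most $C$ of the $\gamma_l$ separate them, and Lemma \ref{strip} applies.

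(b) With $m$ chosen for $n=n_1$ we have $|z_j|\ge r_m/4$, which bounds $-\Re z_{j-1}$. If $z_j\notin V(n_1)$, then $\Im z_{j-1}$ is bounded by Lemma \ref{crude} (a). Otherwise use (a) with $n=n_1$ and a fixed $i$, together with Lemma \ref{crude} (b).
\end{proof}

To bound positive real parts as well, we will use the evident implication
\begin{equation}\label{escape}
-\Re z_l\le Y,\quad|\Im z_l|\le Y,\quad|z_l|\ge4Y+C\quad\Longrightarrow\quad|z_{l+1}|\ge e^{|z_l|/3}.
\end{equation}

\subsection{The estimate of length}

For $H\ge2n$ put
$$\Lambda(n,H):=\log\big(2+L(H)\log(H/n)\big)\ge1.$$
The key lemma says that a distance at one scale is at most about the square root of a distance at an earlier scale.

\begin{lemm}\label{key}
There are $\eta>0$ and $n_2$ with the following property. Let $(j,n)$ be admissible, $n\ge n_2$, and let $H\ge2n$ bound $h$ on $I:=[1,2n]\cup[j,j+2n]$. Then there is an admissible pair $(j',n')$ with $j'\in I$ and $\eta n\le n'\le n/2$ such that
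$$d_n(0,z_j)^2\le C\Lambda\cdot\big(d_{n'}(0,z_{j'})+\Lambda\big),\qquad\text{where }\Lambda:=\Lambda(n,H).$$
\end{lemm}
\begin{proof}
\emph{Step 1: choice of two depths.} By Lemma \ref{comb} (b) there is $\nu\in[n,n+\eps n/4]$ such that
\begin{equation}\label{nu}
h(t)<\eps n/5\quad\text{whenever }|t-\nu|\le c\eps n/30.
\end{equation}
Let $\eta\le\eps^2/4$ be small and $g:=\lfloor\eta n\rfloor$. We claim that there is $N\in[n+\eps n/2,n+3\eps n/4]$ such that
\begin{equation}\label{regular}
h(t)\ge N-t\ge cg/\eps\quad\Longrightarrow\quad h(t)\ge N-t+g.
\end{equation}
If \eqref{regular} fails, then $N\le e(t)<N+g$ for some $t$ with $cg/\eps\le h(t)\le2n$. Each $t$ excludes $g$ values of $N$. Summing \eqref{count} over dyadic ranges, with $|J|\le\eps n/2$, we see that at most $\eps^2n/c^2+C\eta n\log(1/\eta)$ values are excluded. This is less than $\eps n/8$ for small $\eta$, which proves the claim.

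Put $N_i:=\tau^i(N)$ and $t_i:=N-N_i$. Let $q$ be the last index with $N_q\ge cg/\eps$. Then $q\le C$ and $\eta n\le N_q<g/\eps\le\eps n/4$. Define
$$X_0:=\{z_j\},\qquad X_{i+1}:=f^{N_i-N_{i+1}}(X_i\cup\{0\}).$$
These sets consist of points $z_l$ with $l\in I$. We have $z_j\in V(N+g)$, and $z_{t_i}\in V(N_i+g)$ for $i\le q$ by \eqref{regular}. By induction, $X_i\subset V(N_i+g)$. In particular, $(l,N_q)$ is admissible whenever $z_l\in X_q$.

\emph{Step 2: distance in the inner piece.} Let $\ell_i:=\max_{x\in X_i}d_{N_i}(0,x)$. For $i<q$, the map $F_i:=f^{N_i-N_{i+1}-1}$ takes $V(N_i)$ conformally onto $T(N_{i+1})$. By Corollary \ref{position} (a), inequality \eqref{split} applies to $F_i(0)$ and $F_i(x)$, for $x\in X_i$, with some $R$ such that $\log R\le C\Lambda$. Thus $\ell_i\le2\ell_{i+1}+C\Lambda$, and
\begin{equation}\label{inner}
\ell_0\le C(\ell_q+\Lambda).
\end{equation}

\emph{Step 3: area in the outer piece.} Let $i_*<q$ be the last index with $t_{i_*}<\nu$. For $i\le i_*$ and $x\in X_i$, take the geodesic from $0$ to $x$ and its $1$-neighbourhood, both in the metric of $V(N_i)$. Let $S_i$ be the largest of the areas of these neighbourhoods in the metric of $V(\nu-t_i)$.

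By \eqref{nu}, the piece $V(N)$ has no pass within time $c\eps n/30$ of $\nu$. Hence $\nu-t_{i_*}\ge c\eps n/30$, and Lemma \ref{area}, applied to $V(N_{i_*})\subset V(\nu-t_{i_*})$, gives $S_{i_*}\le C$. We claim that
\begin{equation}\label{outer}
S_i\le C(S_{i+1}+\Lambda)\quad\text{for }i<i_*.
\end{equation}
The map $F_i$ takes $V(\nu-t_i)$ into $T:=T(\nu-t_{i+1})$ with at most $C$ passes. By Lemma \ref{gb}, it suffices to bound the area in $T$ of the $1$-neighbourhood of the geodesic from $F_i(0)$ to $F_i(x)$, both taken in $T(N_{i+1})$. Identify $T(N_{i+1})$ with $\Ha$. The geodesic stays within bounded distance of the two horizontal segments which join its endpoints to $\Re\zeta=R$. By Lemma \ref{koebe} (a), enlarging the radius of a neighbourhood from $1$ to $C$ multiplies its area in $T$ by a bounded factor. So we only need the $1$-neighbourhoods of these segments.

The parts of the segments in $\Re\zeta\ge1$ contribute at most $C\log R$, even in the larger metric of $\Ha$. The $1$-neighbourhood of each remaining part has height less than $2\pi$. Thus $f$ maps it injectively into the $1$-neighbourhood of a geodesic of $V(N_{i+1})$ from $0$ to a point of $X_{i+1}$. By Lemma \ref{gb}, it contributes at most $S_{i+1}+2\pi$. This proves \eqref{outer}, and so $S_0\le C\Lambda$.

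\emph{Step 4: conclusion.} Let $\beta$ be the geodesic of $V(N)$ from $0$ to $z_j$, with arc length $ds$, and let $u:=\rho_{V(\nu)}/\rho_{V(N)}$. Lemma \ref{koebe} (a) gives $\int_\beta u^2\,ds\le CS_0$. Therefore
$$d_n(0,z_j)^2\le d_\nu(0,z_j)^2\le\Big(\int_\beta u\,ds\Big)^2\le C\ell_0S_0.$$
By \eqref{inner}, the lemma holds with $n':=N_q$.
\end{proof}

\begin{coro}\label{unroll}
There are $\alpha>0$ and $C_1$ with the following property. Let $(j,n)$ be admissible. Suppose that $H\ge2n$ bounds $h(l)$ and $M\ge2$ bounds $|z_l|$ for $l\in[1,C_1n]\cup[j,j+C_1n]$. Then
$$d_n(0,z_j)\le C\Lambda(n,H)\,M^{Cn^{-\alpha}}.$$
\end{coro}
\begin{proof}
Apply Lemma \ref{key} repeatedly to obtain pairs $(j^{(i)},n^{(i)})$, starting with $(j,n)$ and stopping when $n^{(p)}<n_2$. Since $\sum_in^{(i)}\le2n$, all indices stay in the given range. Since $n^{(p)}\ge\eta^pn$, we have $2^{-p}\le Cn^{-\alpha}$ for some $\alpha>0$. Let
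$$y_i:=1+d_{n^{(i)}}(0,z_{j^{(i)}})/\Lambda(n^{(i)},H).$$
Consecutive values of $\Lambda$ are comparable, so $y_i^2\le Cy_{i+1}$. By Lemma \ref{crude} (c), $y_p\le CM$. Hence $y_0\le CM^{2^{-p}}$.
\end{proof}

\begin{theo}\label{bounds}
\begin{enumerate}
\item The function $L$ is bounded, and $|z_j|\le C\log(j+2)$.
\item There is $H_1$ with the following property. If $N$ is good and $V(N)$ has a pass of depth $m\ge H_1$ at time $t$, then $d_m(0,z_t)\le C$, and $a(m,m^*)+\theta(m,m^*)\le C$ for some $m^*>h(t)$.
\end{enumerate}
\end{theo}
\begin{proof}
(a) Let $(j,n)$ be admissible with $j\le n/c$, and put $C_2:=C_1+1/c$. By Corollary \ref{position} (b), the number $Y:=CL(Cn)\log(Cn)$ bounds $-\Re z_l$ and $|\Im z_l|$ for $l\le2C_2n$. Then $|z_l|\le4Y+C$ for $l\le C_2n$, since otherwise $C_2n$ applications of \eqref{escape} would contradict Lemma \ref{crude} (a). Corollary \ref{unroll} now gives
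\begin{equation}\label{boot}
d_n(0,z_j)\le C\log(2+L(Cn))\cdot L(Cn)^{Cn^{-\alpha}}.
\end{equation}
If $\log L(n)=O(n^p)$, then \eqref{boot} improves the exponent to $\max\{p-\alpha,\alpha\}$. By Lemma \ref{crude} we can start with $p=1$, so $\log L(n)=O(n^\alpha)$. The last factor in \eqref{boot} is therefore bounded, and
$$L(n)\le G(L(Cn)),\qquad\text{where }G(x):=C\log(2+x).$$
Iteration yields $L(n)\le G^i(\exp(C^{i+1}n))$ for all $i$. As $i\to\infty$, the right side tends to the positive fixed point of $G$. So $L$ is bounded.

Now $-\Re z_l$ and $|\Im z_l|$ are at most $C\log(l+2)$ for all $l$. Since $0$ does not escape, \eqref{escape} gives a bound of the same form for $|z_l|$.

(b) Let $H_1\ge H_0$ be large. Since $N$ is good, $(1+\eps)m\le h(t)\le m/\eps$. So $(t,m)$ is admissible, and $m^*$ is provided by Lemma \ref{shell}. Further, $h(l)\le C(1+|l-N|)$ for all $l$. As in (a), this implies $|z_l|\le C\log(2+|l-N|)$. Together with (a), it shows that Corollary \ref{unroll} applies to $(t,m)$ with $H=Cm$ and $M=C\log m$.
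\end{proof}

\section{The quasiconformal conjugacy}

In this section, $\tilde\kappa\in\bigcap_n\mathcal P_n(\kappa)$ is non-escaping, and objects belonging to $\tilde f:=f_{\tilde\kappa}$ carry a tilde.

\subsection{Preparations}

Follow the holomorphic motion of $\Gamma_n\cup\{0\}$ along a path in $\mathcal P_n(\kappa)$. The $\lambda$-lemma gives a quasiconformal map $\phi_n:\Com\to\Com$ with $\phi_n(0)=0$ and $\phi_n(\Gamma_n)=\tilde\Gamma_n$. On $\Gamma_n$ it preserves addresses and the parameter $t$. So these restrictions define a single conjugacy $\phi$ on $\bigcup_n\Gamma_n$. It follows that $f$ and $\tilde f$ act in the same way on corresponding pieces, and hence have the same functions $h$ and $\tau$. A tail of $g_s$ moves continuously along the path without meeting $\Gamma_n$, so it stays in the piece of $0$. Nothing so far requires $\tilde\kappa$ to be non-escaping. Since it is, section 3 applies to $\tilde f$, with the same good numbers.

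If an orientation preserving homeomorphism $\Phi$ of $\Com$ fixes $0$ and equals $\phi$ on $\Gamma_n$, then it has a lift $\hat\Phi$, with $\tilde f\circ\hat\Phi=\Phi\circ f$, which equals $\phi$ on $\Gamma_{n+1}$. Indeed, choose the lift which agrees with $\phi$ on one ray. Both maps commute with translation by $2\pi i$ and preserve the vertical order of rays, so they agree on all rays.

\begin{defi}
A quasiconformal map $\Phi:V(n)\to\tilde V(n)$ is \emph{marked} if it agrees with $\phi_n$ on the ideal boundary. Given $R>0$ and points $x,\tilde x$, it is \emph{centred at $(x,\tilde x)$} if the following holds when the pieces are identified with $\D$ so that $x$ and $\tilde x$ become the origin. On the hyperbolic ball of radius $R$ about the origin, $\Phi$ is a rotation, and the values of a continuous branch of $\arg(\Phi(w)/w)$ on $\partial\D$ differ from its value on this ball by at most $4\pi$.
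\end{defi}

The prime ends at finite points are dense in the ideal boundary. So every quasiconformal map of $\Com$ which equals $\phi$ on $\Gamma_n$ is marked on $V(n)$.

\begin{lemm}\label{marked}
There is $K$ such that for every large good $N$ there exists a marked $K$-quasiconformal map $V(N)\to\tilde V(N)$ which fixes $0$.
\end{lemm}
\begin{proof}
Choose $R$ such that $R-1$ bounds the distances in Theorem \ref{bounds} (b) for both maps. Consider the depths $m=\tau^i(N)\ge H_1$, $i\ge0$, in increasing order. For each we construct a marked $K$-quasiconformal map $V(m)\to\tilde V(m)$ centred at $(z_{N-m},\tilde z_{N-m})$. For $m=N$ this proves the lemma.

The first depth is bounded, and its two centres lie in fixed compact subsets of their pieces. So we obtain the first map by changing $\phi_m$ on a compact set, with dilatation bounded independently of $N$.

Let $\Phi$ be the map at depth $m=\tau(m^+)$. Put $t:=N-m$, and let $B$ and $\tilde B$ be the balls of radius $R$ about $z_t$ and $\tilde z_t$. Both $0$ and $\Phi^{-1}(0)$ lie within distance $R-1$ of $z_t$. We precompose $\Phi$ with a diffeomorphism supported in $B$, taken from a fixed compact family, so that $\Phi(0)=0$. Now lift $\Phi$ to a map $T(m)\to\tilde T(m)$ with the boundary values of $\phi_{m+1}$. In the coordinates $\zeta_m$ and $\tilde\zeta_m$ this is a map $\hat\Phi:\Ha\to\Ha$. Let $D,\tilde D\subset\Ha$ be the preimages of $B,\tilde B$. They are topological discs, and $\hat\Phi(D)=\tilde D$. Put
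$$\omega:=\zeta_m(z_{t-1}),\qquad\tilde\omega:=\tilde\zeta_m(\tilde z_{t-1}).$$
We claim that
\begin{equation}\label{compact}
\Re\omega,\Re\tilde\omega\in[1/C,C],\qquad|\Im(\hat\Phi(\zeta)-\zeta)-\Im(\tilde\omega-\omega)|\le C\quad\text{for }\zeta\in D.
\end{equation}
The first part follows from \eqref{depth}, Lemma \ref{strip} and Theorem \ref{bounds} (b). For the second, note that $\Im(\hat\Phi(\zeta)-\zeta)$ has bounded oscillation on $D\cup i\mathbb R$. This is because the original $\Phi$ was centred: it twists the annulus $V(m)\setminus B$ by a bounded amount, also when the twist is measured about $0\in B$.

Take a simple curve $\gamma$ from $0$ to $\infty$ in $V(\mu)$, where $\mu$ exceeds the numbers $m^*$ of both maps, and let $\tilde\gamma:=\phi_\mu(\gamma)$. The lift of $\phi_\mu$ maps $V_{t-1}(\mu+1)$ onto $\tilde V_{t-1}(\mu+1)$. So it maps the strip of $z_{t-1}$ onto that of $\tilde z_{t-1}$. If $\gamma_l$ and $\tilde\gamma_l$ are corresponding borders of these strips, then $\hat\Phi(iy_l)=i\tilde y_l$. By Lemma \ref{strip} and Theorem \ref{bounds} (b), $|\Im\omega-y_l|\le C$ and $|\Im\tilde\omega-\tilde y_l|\le C$. This proves \eqref{compact}.

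Translate vertically so that $\omega$ and $\tilde\omega$ are real. The triple $(\omega,\tilde\omega,\hat\Phi|_D)$ is determined by these two points, an angle of rotation, the diffeomorphism chosen above and an integer which selects the lift. By \eqref{compact}, it belongs to a compact family which does not depend on $m$, $N$ or $K$.

The map $\zeta\mapsto e^{-\zeta}$ from $\Ha$ to $\D$ strictly contracts hyperbolic distances. Hence the \emph{closed} balls of radius $R$ about $\omega$ and $\tilde\omega$ lie in $D$ and $\tilde D$. We can therefore change $\hat\Phi$ on a compact subset of $D$ to a diffeomorphism which maps the first ball isometrically onto the second. By inserting full twists around the ball, we achieve the condition on the argument at the boundary point $\infty$ with $2\pi$ in place of $4\pi$. It then holds with $4\pi$ on the whole boundary, so the new map is centred at $(\omega,\tilde\omega)$.

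The horizontal ray from $\omega$ to $\infty$ lies in $D$, so this modification involves only $\hat\Phi|_D$. A modification for one triple can be perturbed to serve for all nearby triples. By compactness, we can make the dilatation in $D$ at most a constant $K_*$ which is independent of $K$. Outside $D$, the dilatation is that of $\Phi$. So the new map is $K$-quasiconformal if $K\ge K_*$. Pull it back by the conformal maps $f^{m^+-m-1}:V(m^+)\to T(m)$ and $\tilde f^{m^+-m-1}$. This gives the map at depth $m^+$.
\end{proof}

\subsection{Construction of the conjugacy}

We conclude with Sullivan's pull-back argument.

\begin{theo}\label{qc}
There is a quasiconformal conjugacy between $f$ and $\tilde f$ which extends $\phi$.
\end{theo}
\begin{proof}
Let $N$ be large and good, and put $V:=V(N)$. We first show that $U:=\bigcup_{t\ge0}f^{-t}(V)$ has full measure. It is open and dense, and it contains $P$ by Lemma \ref{comb} (d) and $P\cap\Gamma_N=\emptyset$. If $z\notin U$ does not escape, its orbit accumulates at a finite point outside $U$. A small disc about this point avoids $P$, so it can be pulled back to $z$ with bounded distortion. The pull-backs shrink, as $z$ is in the Julia set, and a definite part of each lies in $U$. So $z$ is not a density point of $\Com\setminus U$. The escaping set has zero area, and the claim follows.

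Let $\Phi$ be the map from Lemma \ref{marked}. A quasiconformal self-map of $V$ which is the identity on the ideal boundary moves points by a bounded hyperbolic distance. By the gluing lemma of Bers, it extends quasiconformally to $\Com$ by the identity. So any quasiconformal map of $\Com$ which equals $\phi$ on $\Gamma_N$ may be replaced by $\Phi$ on $V$.

Do this for $\phi_N$, lift the result, replace it by $\Phi$ on $V$ again, and so on. The resulting maps fix $0$, equal $\phi$ on $\Gamma_N$ and have uniformly bounded dilatation. After $i$ lifts, the dilatation is at most $K$ at almost every point which enters $V$ within $i$ steps. Any limit map is therefore $K$-quasiconformal. Now let $N\to\infty$ and pass to a limit once more. We obtain a $K$-quasiconformal extension of $\phi$. It is a conjugacy because $\bigcup_n\Gamma_n$ is dense.
\end{proof}

\section{The main theorem and its consequences}

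\subsection{Proof of the main theorem}

\begin{lemm}\label{endpoint}
An escaping parameter of bounded type with bounded address lies on a parameter ray.
\end{lemm}
\begin{proof}
Otherwise, by Lemma \ref{known} (b), a ray $g_{s'}$ with unbounded address lands at $0$. It lies in every $V(n)$. For $n>h(j)+1$, the piece $V_{j-1}(n)$ contains tails of $g_{\sigma^{j-1}s}$ and $g_{\sigma^{j-1}s'}$ and is disjoint from its translates. So $|s_j-s'_j|\le1$ for all $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the open--closed argument familiar from polynomials, see \cite{AKLS}. By section 4.1, all parameters in $\bigcap_n\mathcal P_n(\kappa)$ have bounded type and bounded address. Let $\tilde\kappa$ be one of them which is not on a parameter ray. It is non-escaping by Lemma \ref{endpoint}, so Theorem \ref{qc} gives a conjugacy. If this is conformal, it is the identity, since it fixes $0$ and commutes with translation by $2\pi i$. The asymptotics of the rays then show that $\tilde\kappa=\kappa$.

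Suppose that it has a non-zero Beltrami coefficient $\mu$. For $w\in\D$, let $\Phi_w$ have Beltrami coefficient $w\mu/\|\mu\|_\infty$ and fix $0$ and $2\pi i$. Then $\Phi_w\circ f\circ\Phi_w^{-1}=f_{\kappa(w)}$, where $\kappa(w)$ is holomorphic and $\kappa(0)=\kappa$. If $\kappa(w)$ were constant, $\Phi_w$ would fix all repelling periodic points and hence be the identity. So the values $\kappa(w)$ cover a neighbourhood of $\kappa$, and $\kappa$ lies in a stable component $\mathcal U$. By Lemma \ref{known} (a) and (d), $\mathcal U\subset\mathcal P_n(\kappa)$ for all $n$.

The complement of $\mathcal U$ contains the hyperbolic parameters and so has interior points. Therefore $\mathcal U$ has uncountably many accessible boundary points. Only countably many parameters are parabolic or have preperiodic singular value. Choose an accessible point $\kappa_1\in\partial\mathcal U$ which is of neither kind. By Lemma \ref{known} (c), it is not on a parameter ray. Thus it lies in every $\Omega_n$, and hence in every $\mathcal P_n(\kappa)$.

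By Lemma \ref{endpoint} and Theorem \ref{qc}, the map $f_{\kappa_1}$ is quasiconformally conjugate to $f$. So it also has a non-zero invariant Beltrami coefficient. As above, $\kappa_1$ lies in a stable component, which contradicts $\kappa_1\in\partial\mathcal U$.
\end{proof}

\subsection{Consequences}

The maps in Theorem \ref{main} are recurrent in the usual sense. Indeed, $r_n\to0$ because $\bigcup_n\Gamma_n$ is dense, so Theorem \ref{bounds} (b) shows that the $z_j$ accumulate at $0$. In particular, $P$ is unbounded.

Finally we give examples. A \emph{separation line} consists of two periodic parameter rays which either land together or have their landing points joined through a hyperbolic component. The \emph{extended fiber} of a parameter is the set of parameters not separated from it by such a line. Its fiber is \emph{trivial} if just one of these lies on no parameter ray. A non-hyperbolic extended fiber is connected and contains a point which is not on a parameter ray \cite[Section 2]{RS}. A parameter with preperiodic singular value is separated from every other parameter except those on the preperiodic rays landing at it \cite{Be1}.

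\begin{coro}
Take the Fibonacci word $abaababaabaab\dots$, or any characteristic Sturmian word with bounded partial quotients. Let $s$ be obtained from it by the substitution $a\mapsto011$, $b\mapsto0111$. Then the extended fiber containing $G_s$ has exactly one parameter which is not on a parameter ray. This parameter is non-escaping and recurrent.
\end{coro}
\begin{proof}
Let $Y$ be this extended fiber, and define $\Gamma$ by the addresses $\overline{01}$ and $\overline{10}$. Throughout the wake bounded by $G_{\overline{01}}$ and $G_{\overline{10}}$, the two dynamic rays land together at a repelling fixed point. This wake contains the closure of the wake of period three bounded by $G_{\overline{011}}$ and $G_{\overline{020}}$ (see \cite{RS2} and \cite[Section 4]{Re1}). The latter wake contains $G_s$, so its closure contains $Y$. By \cite{Be1}, the set $Y$ contains no parameter with preperiodic singular value and meets no strictly preperiodic ray. So $Y\subset\Omega_n$, and $Y$ lies in one parapuzzle piece of each depth.

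We compute $h$ at a parameter on $G_s$, where $z_j$ lies on $g_{\sigma^js}$. Let $b_j$ be the length of the longest common prefix of $s$ and $\sigma^js$. A shift of $s$ lies between $\overline{01}$ and $\overline{10}$ exactly when it begins with $0$. Hence $h(j)<b_j$. Conversely, the words $0101$ and $1010$ do not occur in $s$. So if $b_j\ge n+4$, no address of a ray of $\Gamma_n$ lies between $s$ and $\sigma^js$, and $z_j\in V(n)$. Thus $h(j)=b_j+O(1)$.

In a characteristic Sturmian word with bounded partial quotients, the least period of the prefix of length $n$ lies between $c'n$ and $(1-c')n$, for some $c'>0$ and all large $n$. The substitution preserves this property. So the parameters in $Y$ have bounded type and bounded address. Choose one which is not on a parameter ray. It is non-escaping by Lemma \ref{endpoint}, and Theorem \ref{main} shows that it is the only one.
\end{proof}

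\end{document}
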